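\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\Order}{\mathcal{O}}
\newcommand{\Lagr}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dp}{\Delta_\pi}
\newcommand{\DN}{\Delta_{\rm N}}
\newcommand{\ds}{\delta_{\rm s}}
\newcommand{\de}{\delta_{\rm e}}
\newcommand{\Fp}{F_\pi}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{frontmatter}
\title{Isospin breaking in the pion--nucleon scattering lengths\\ at fourth chiral order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the isospin-breaking corrections to all eight pion--nucleon scattering lengths at fourth order in chiral perturbation theory, including virtual photons and all recoil terms. The crossing-odd corrections are parameter-free and small. The crossing-even ones consist of calculable chiral logarithms and four independent counterterms. The logarithms roughly double the loop correction in the charged-pion channels and change the neutral-pion scattering lengths by several times their quoted third-order errors.
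\end{abstract}
\end{frontmatter}

\section{Introduction}

The light quarks differ in mass and in charge, and both differences are visible in $\pi N$ scattering at threshold~\cite{W77}. After the early studies in heavy-baryon chiral perturbation theory (ChPT)~\cite{MS97,FMS99,MM99,FM01}, the correction to $a_{\pi^-p}$ was obtained at $\Order(p^3)$ in~\cite{GR02}. Hoferichter, Kubis, and Mei{\ss}ner extended it to all channels~\cite{HKM09} and to energies above threshold~\cite{HKM10}. Their third-order expressions are still the ones used to extract the scattering lengths $a^\pm$, and with them the $\sigma$-term, from pionic atoms~\cite{Baru11,HRKM23}. At fourth order we know only of the calculation of $a_{\pi^0p}-a_{\pi^0n}$ in~\cite{MM99}, whose cusp term was found to be incorrect in~\cite{HKM09}.

There are two reasons to go further. First, the large couplings $c_i$ enter the loops only at $\Order(p^4)$, so third order is no reliable guide to the size of the corrections. Second, the small errors quoted for the neutral-pion channels, which are the targets of photoproduction experiments, contain no estimate of the truncation. In this letter we therefore carry the result of~\cite{HKM09} to fourth order in every channel. This is manageable because the whole problem can be reduced to the self-energy of a nucleon at rest in a spatially constant pion field.

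\section{Formalism}\label{sec:form}

We use the conventions and low-energy constants (LECs) of~\cite{HKM09}. The isospin limit is defined by the charged masses $M=M_{\pi^+}$ and $m=m_p$. We write $M_0=M_{\pi^0}$, $g=g_{\rm A}$, and
\begin{equation}
\Dp=M^2-M_0^2,\quad \DN=m_n-m_p=\ds+\de,\quad \mu_{\rm c}=\frac{mM}{m+M},\quad \N=\frac{m}{4\pi(m+M)},
\end{equation}
where $\ds$ and $\de$ are the strong and electromagnetic parts of the physical mass difference. The full isospin-limit threshold amplitudes are $T^\pm=a^\pm/\N$. We work to first order in $\delta=\{e^2,m_d-m_u\}$. One-photon-reducible graphs, the Coulomb pole, and the Coulomb phase are removed as in~\cite{GR02,HKM09}. Only real parts are needed, since the imaginary parts are given to all chiral orders in~\cite{HKM09}.

The threshold expansion~\cite{BS98} splits each one-loop graph in two. The \emph{hard part} is obtained by Taylor expanding the integrand in $\delta$ and in the external three-momenta, in dimensional regularization. The rest is described by the nonrelativistic theory~\cite{GLR08}. It consists of the subtracted Coulomb terms and the unitarity cusp $i\sum_j a_{fj}q_ja_{ji}$, where $q_j$ is the momentum in the intermediate channel $j$. The cusp has a real part only in the neutral-pion channels,
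\begin{equation}\label{cusp}
a^{\rm cusp}_{\pi^0p/\pi^0n}=-2(a^-)^2\sqrt{\frac{m}{m+M}}\,\sqrt{\Dp\pm2M\DN}\,.
\end{equation}

The hard part is analytic in the total energy. Let $W_{i,f}$ be the initial and final thresholds and $\bar W$ their mean. Moving the energy from $W_i$ to $\bar W$ produces the term $(W_i-W_f)\mu_{\rm c}b_{fi}$, where $b_{fi}$ is the coefficient of $\mathbf q^2$ in the isospin-symmetric S-wave. At $\bar W$ the momenta obey $\mathbf q^2=-\mathbf q'^2=\Order(\delta)$, and they can be dropped in all terms that are explicitly of order $\delta$. By time reversal, the isospin-symmetric part of the amputated amplitude is symmetric under exchange of the initial and final energies and squared momenta. At first order it therefore depends only on their sums, apart from terms in $\mathbf q\cdot\mathbf q'$ and $\mathbf q\times\mathbf q'$, which have no S-wave. Since $\mathbf q^2+\mathbf q'^2=0$, we may put all particles at rest:
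\begin{equation}\label{master}
\text{Re}\,a_{fi}=\frac{\sqrt{m_im_f}}{4\pi\bar W}\,T_{fi}+(W_i-W_f)\,\mu_{\rm c}\,b_{fi}+a^{\rm cusp}_{fi}.
\end{equation}
Here $T_{fi}$ is the hard amplitude at zero three-momentum, with wave function factors included. Both pions carry the energy $\omega=(M_i+M_f)/2$, and both nucleons carry their mean energy. The second term is present only for $\pi^-p\to\pi^0n$ (upper sign) and $\pi^+n\to\pi^0p$ (lower sign), where $b_{fi}=-\sqrt2\,b^-_{0+}$ and $W_i-W_f=\Dp/2M\mp\DN$.

Let $x$ be the isospin vector of the incoming pion and $y$ the conjugate vector of the outgoing one. We set $z=y\times x$ and $\hat v=\tau\cdot v$. Charge conservation and time reversal leave eight amplitudes, and the absence of $\Delta I=3$ at first order leaves seven (cf.~\cite{KG92}):
\begin{align}
T&=T_1(x\cdot y-x_3y_3)+T_2\,x_3y_3+T_3\,\tau_3\,x\cdot y+T_4(x_3\hat y+y_3\hat x)\notag\\
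&\quad+iT_5\,\hat z+iT_6\,\tau_3z_3+iT_7\,z_3 .
\end{align}
The physical channels are
\begin{align}
T_{\pi^\pm p}&=T_1+T_3\mp(T_5+T_6+T_7),& T_{\pi^0p/\pi^0n}&=T_2\pm(T_3+2T_4),\notag\\
T_{\pi^\pm n}&=T_1-T_3\pm(T_5+T_6-T_7),& T^{\rm cex}_{\pi^-p/\pi^+n}&=-\sqrt2\,(T_5\mp T_4).\label{channels}
\end{align}
Crossing, $x\leftrightarrow y$ and $\omega\to-\omega$, makes $T_{1\text{--}4}$ even and $T_{5\text{--}7}$ odd in $\omega$. There is no nucleon pole at zero three-momentum, so tree graphs are polynomials in $\omega$, $M^2$, and $\delta$. At fourth order they cannot contribute to $T_{5\text{--}7}$.

\section{Analytic results}\label{sec:res}

In this notation, the third-order results of~\cite{HKM09} read
\begin{align}
T_1&=T^++\frac{4c_1\Dp}{\Fp^2}-2e^2f_1-\frac{g^2M}{32\pi\Fp^2}\Big(\frac{33\Dp}{4\Fp^2}+e^2\Big),\quad
T_2=\frac{M_0^2}{M^2}T^++\frac{3g^2M\Dp}{128\pi\Fp^4},\notag\\
T_3&=-\frac{\de}{2\Fp^2},\qquad T_4=\frac{\de-\ds}{4\Fp^2},\qquad T_7=e^2M(2g_6^{\rm r}+g_8^{\rm r}),\label{third}
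\end{align}
together with $T_5+T_6+T_7=T^-+\Delta a^-/\N$, where $\Delta a^-$ is the isovector shift on the proton given there. For use in~\eqref{master} we also need $T_5$ alone. With $L=\log(M^2/\mu^2)$ it is (see Appendix~B.4)
\begin{align}
T_5&=\Big(1-\frac{3\Dp}{4M^2}\Big)T^-+\frac{\Dp}{4M\Fp^2}+\frac{M\Dp}{\Fp^4}\Big(\frac{l_4^{\rm r}}2-4\Fp^2d_5^{\rm r}+\frac{3-L}{64\pi^2}\Big)\notag\\
&\quad-\frac{e^2M}{2\Fp^2}\Big(\frac{5+3L}{16\pi^2}+\Fp^2g_7^{\rm r}-2k_3^{\rm r}+k_4^{\rm r}+\frac{20}9(k_1^{\rm r}+k_2^{\rm r})\Big).\label{T5}
\end{align}

Our main result, derived in the appendices, is the set of fourth-order terms to be added to these expressions. The crossing-odd ones are
\begin{equation}\label{odd}
T_5^{(4)}=u\Big(\frac{3\Dp}{\Fp^2}-2e^2\Big),\quad
T_6^{(4)}=u\Big(8e^2-\frac{9\Dp}{\Fp^2}\Big),\quad T_7^{(4)}=4ue^2,\quad u=\frac{g^2M^2}{64\pi m\Fp^2}.
\end{equation}
With $\Lambda=M^2L/(4\pi\Fp)^2$, the crossing-even ones are
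\begin{align}
T_1^{(4)}&=\Lambda\bigg\{\frac{\Dp}{\Fp^2}\Big[8c_1-3c_2-12c_3+\frac{3-6g^2}{4m}\Big]\notag\\
&\qquad\ +e^2\Big[12c_1+3c_2+4f_1+\frac{6+9g^2}{2m}\Big]\bigg\}+M^2\zeta_1^{\rm r},\notag\\
T_2^{(4)}&=\Lambda\bigg\{\frac{\Dp}{\Fp^2}\Big[2c_1+\frac{c_2}2+2c_3-\frac{6+3g^2}{2m}\Big]-2e^2f_1\bigg\}+M^2\zeta_2^{\rm r},\notag\\
T_3^{(4)}&=\Lambda\bigg\{\frac{3\ds+12\de}{4\Fp^2}+\frac{3e^2}{m}\bigg\}+M^2\zeta_3^{\rm r},\notag\\
T_4^{(4)}&=\Lambda\bigg\{\frac{(11-3g^2)\ds-3(1+g^2)\de}{4\Fp^2}-\frac{3e^2}{2m}\bigg\}+M^2\zeta_4^{\rm r}.\label{even}
\end{align}
The constants $\zeta_i^{\rm r}(\mu)=\Order(\delta)$ do not depend on $M$. They collect the tree graphs and the analytic parts of the loops. Nothing is lost by not separating the two, because the Lagrangian of order $e^2p^2$ contains four operators that shift the $\zeta_i^{\rm r}$ independently (Appendix~A). Equations~\eqref{cusp}--\eqref{even} thus give all eight scattering lengths up to terms of order $p^5$ or $\delta^{3/2}$.

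Two consequences deserve to be written out. Weinberg's difference becomes
\begin{align}
a_{\pi^0p}-a_{\pi^0n}&=-\frac{\N}{\Fp^2}\Big\{\ds-\Lambda\Big[\Big(\frac{25}2-3g^2\Big)\ds+3(1-g^2)\de\Big]\Big\}\notag\\
&\quad+a^{\rm cusp}_{\pi^0p}-a^{\rm cusp}_{\pi^0n}+2\N M^2(\zeta_3^{\rm r}+2\zeta_4^{\rm r}),\label{wein}
\end{align}
and the triangle relation is
\begin{align}
R&=2\,\frac{a_{\pi^+p}-a_{\pi^-p}-\sqrt2a^{\rm cex}_{\pi^-p}}{a_{\pi^+p}-a_{\pi^-p}+\sqrt2a^{\rm cex}_{\pi^-p}}\notag\\
&=\frac{T_4+T_6+T_7}{T^-}-\frac{\Dp/4M+M\DN/2m}{m+M}-\Big(\frac{\Dp}{2M}-\DN\Big)\frac{\mu_{\rm c}b^-_{0+}}{a^-}.
\end{align}
At given $a^-$ and $b^-_{0+}$, none of the large couplings $c_{1\text{--}4}$ enters $R$ or the charge exchange channels.

We have checked the calculation in five ways.
\begin{enumerate}
\item At third order the same vertices reproduce the loop terms of $T_{1,2}$ in~\eqref{third}, the $\Dp$ term of $\Delta a^-$, and the photonic logarithms of~\cite{HKM09} in $\Delta a^-$ and in charge exchange.
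\item In the isospin limit the fourth-order term of $T^-$ vanishes, as found in~\cite{BKM95}. Keeping finite parts, we recover the known loop term $-M^4[8-3g^2+2g^4+4m(2c_1-c_3)]/(64\pi^2m\Fp^4)$ of $T^+$~\cite{FM00,HRKM15}.
\item In a uniform medium of static sources, $c_1$, $c_3$, and $f_1$ merely renormalize the LECs of the leading pion Lagrangian. Their coefficients in~\eqref{even} therefore also follow by differentiating the one-loop pion masses~\cite{KU98}. The $c_2$ operator is the sum of a $c_3$-like trace and the traceless pion energy--momentum tensor, which fixes its coefficients as well.
\item The photon graphs of order $1/m$ with recoil vertices or insertions, calculated below in Coulomb gauge, have the same sum in Feynman gauge.
\item The absorptive part of graph (a) in Appendix~B.3 agrees with the $1/m$ correction to the Kroll--Ruderman theorem.
\end{enumerate}

\section{Numerical results}

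\subsection{Low-energy constants}

From~\cite{HKM09} we take $\Fp=92.2$\,MeV, $g=1.2695$, and $\de=-0.76(30)$\,MeV. We also take, at $\mu=1$\,GeV, $\Fp^2d_5^{\rm r}=0.6(3.0)\cdot10^{-3}$, $k^{\rm r}_{1\text{--}4}=(10.9,0.7,3.9,-1.3)\cdot10^{-3}$, and $g_i^{\rm r}=0$, with the errors assigned there. In addition we use $c_{1,2,3}=(-1.11,3.13,-5.61)\,\text{GeV}^{-1}$~\cite{HRKM15}, $f_1=0\pm1.4\,\text{GeV}^{-1}$~\cite{GLR08}, $\bar l_4=4.4$~\cite{CGL01}, $a^-=86.6(1.0)\cdot10^{-3}M^{-1}$~\cite{HRKM23}, and $b^-_{0+}=4.9(8)\cdot10^{-3}M^{-3}$~\cite{HRKM16}.

The $\zeta_i^{\rm r}$ are unknown. Following the procedure of~\cite{HKM09}, we set them to zero at $\mu=1$\,GeV, where $\Lambda=-0.0572$, and estimate their effect by varying $L$ by $\pm2$. The resulting errors are estimates, not bounds. All scattering lengths below are in units of $10^{-3}M^{-1}$.

\subsection{Scattering lengths, triangle relation}

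The fourth-order terms amount to
\begin{align}
\N T^{(4)}_{1,2,3,4}&=-4.2(2.1),\quad 1.4(7),\quad -0.11(6),\quad -0.22(11),\notag\\
\N T^{(4)}_{5,6,7}&=0.05,\quad -0.11,\quad 0.07 .\label{num}
\end{align}
With the leading-order values of the $c_i$ in~\cite{HRKM15}, the first two numbers would be $-2.9$ and $1.1$, within the stated errors.

The third-order shifts in the channels $\pi^-p$, $\pi^+p$, $\pi^+n$, and $\pi^-n$ are thereby changed by $-4.3$, $-4.3$, $-4.2$, and $-4.0$, with a common error of $2.1$. This is to be compared with $-3.3$ from the third-order loops in $T_1$. The amplitude $T_1$ is common to the four charged channels and absent from charge exchange, so pionic atoms cannot separate it from $a^+$. At fixed $c_1$, $f_1$, and few-body corrections, the value $a^+=7.8(2.6)$ of~\cite{HRKM23} therefore moves to $12(3)$, while $a^-$ is hardly affected.

For the remaining channels, the total shifts from the isospin limit are:
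\begin{center}
\begin{tabular}{lcc}
\hline
channel & third order~\cite{HKM09} & through fourth order\\
\hline
$\pi^-p\to\pi^0n$ & $0.4(9)$ & $-0.2(7)$\\
$\pi^+n\to\pi^0p$ & $2.3(9)$ & $2.6(7)$\\
$\pi^0p\to\pi^0p$ & $-5.2(2)$ & $-4.0(8)-0.06\,a^+$\\
$\pi^0n\to\pi^0n$ & $-1.8(2)$ & $0.4(8)-0.06\,a^+$\\
\hline
\end{tabular}
\end{center}
The last two third-order entries include $-0.1$ from the term in $a^+$. Equation~\eqref{wein} gives
\begin{equation}
a_{\pi^0p}-a_{\pi^0n}=-2.33-1.03-1.11=-4.5\pm0.6_{\zeta}\pm0.5_{\de},
\end{equation}
where the three terms are Weinberg's, the cusp, and the new logarithm. The previous value was $-3.4(4)$.

For the triangle relation we obtain
\begin{equation}
R=(0.9\pm1.1_{g_i,k_i}\pm0.3_{d_5}\pm0.3_{\de}\pm0.1_\zeta)\,\%=(0.9\pm1.2)\,\%,
\end{equation}
instead of $(1.5\pm1.1)\,\%$. The parameter-free terms~\eqref{odd} contribute $-0.05\,\%$ to the change, and $T_4^{(4)}$ contributes $-0.26\,\%$. The rest comes from using the empirical $a^-$ and $b^-_{0+}$, which is also why $d_5^{\rm r}$ no longer cancels. Pionic atoms give $R=-1.9(1.9)\,\%$~\cite{HRKM23}.

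\section{Comparison to earlier work}

The covariant amplitudes of~\cite{GR02,HKM10} resum some recoil terms, but they contain no loops with $c_i$ or $f_i$ vertices and are complete only at third order. Ericson and Ivanov~\cite{EI06} modeled the $\gamma N$ and $\gamma\Delta$ intermediate states in the static limit with form factors, and already exploited the simplicity of Coulomb gauge at threshold. Their result serves as a model for $f_1$ and does not contain the pion-mass effects that dominate~\eqref{num}.

M\"uller and Mei{\ss}ner~\cite{MM99} estimated the fourth-order correction to Weinberg's prediction at $4$--$18\,\%$, whereas the logarithm in~\eqref{wein} amounts to $48(24)\,\%$. We have not traced the origin of this difference. We have, however, recalculated the $c_5$ term of $T_{\pi^0p}$ at $g=0$ with ordinary Feynman rules in the $\sigma$ parameterization. In units of $\lambda_5\Lambda/\Fp^2$ (with $\lambda_5$ as in Appendix~A), the renormalization of the pion field and of $F$ gives $3$, the four-pion contact term $-2$, $\pi\pi$ rescattering $3/2$, and the $s$- and $u$-channel loops $21/2$. The sum is $13$. This equals the $25/2$ of~\eqref{wein} plus the $1/2$ absorbed in $\ds$, see~\eqref{split}.

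\section{Summary and outlook}

We have extended the isospin-breaking corrections to the $\pi N$ scattering lengths to fourth order in all channels. The crossing-odd corrections involve no new LEC and do not exceed about $0.1\cdot10^{-3}M^{-1}$, so the isovector analysis of pionic hydrogen is stable. The crossing-even logarithms are as large as the third-order loops. They raise the value of $a^+$ inferred from pionic atoms and enlarge Weinberg's difference.

The overall uncertainties have not decreased, since four counterterms remain undetermined, and in the neutral-pion channels they are four times larger than previously quoted. The effect on the $\sigma$-term cannot be read off from our results, because it also requires the Cheng--Dashen theorem at the same order.

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Effective Lagrangians}

We use the heavy-baryon form~\cite{BKMrev} of the Lagrangian of~\cite{GR02,HKM09} and set $F=1$. Let $\theta$ be the pion field and $n=e_3$. The building blocks are $u_\mu=-\hat\Ax_\mu$, the connection $-i\Vv_\mu$, $Q_+=e(1+\hat n_+)/2$, $Q_-=e\hat n_-/2$, and the traceless part $-2B(m_d-m_u)\hat s$ of $\chi_+$. To second order in $\theta$,
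\begin{align}
\Ax_\mu&=\partial_\mu\theta+eA_\mu n_-,& \Vv_\mu&=\tfrac12(\hat V_\mu+eA_\mu),& V_\mu&=-\tfrac12\theta\times\partial_\mu\theta+eA_\mu n_+,\notag\\
n_-&=r\equiv n\times\theta,& n_+&=n+\tfrac12\theta\times(\theta\times n),& s&=n-\tfrac12\theta_3\theta .
\end{align}
With $P_i=p_i-\Vv_i$ and $\bar M^2=B(m_u+m_d)$,
\begin{align}
\Lagr_\pi&=\tfrac12\Ax_\mu\cdot\Ax^\mu+\bar M^2\cos|\theta|-\tfrac12\Dp n_-^2,\qquad
\Lagr_N^{(1)}=N^\dagger\big[i\partial_0+\Vv_0-\tfrac g2\sigma_i\hat\Ax_i\big]N,\notag\\
\Lagr_N^{(2)}&=N^\dagger\Big[-\frac{P^2}{2m}-\frac{g}{4m}\{\sigma\cdot P,\hat\Ax_0\}+\tilde c\,\Ax_0^2-c_3\Ax_i^2\notag\\
&\qquad\quad+4c_1\bar M^2\cos|\theta|+\lambda_1n_-^2+\hat h+\dots\Big]N .
\end{align}
Here $\tilde c=c_2+c_3-g^2/8m$ and $h=\lambda_5s+\lambda_2n_+$, with
\begin{equation}
\lambda_1=-e^2F^2f_1,\qquad\lambda_2=\tfrac12e^2F^2f_2,\qquad\lambda_5=-2c_5B(m_d-m_u).
\end{equation}
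The dots stand for a constant, the $c_4$ term, and the magnetic couplings. The four operators that shift the $\zeta_i^{\rm r}$ are $e^2$ times $\Ax_0^2$, $(n_+\cdot\Ax_0)^2$, $\Ax_0^2\hat n_+$, and $(n_+\cdot\Ax_0)\hat\Ax_0$.

We expand covariantly~\cite{E94} in a fluctuation $\xi$ around the background $\theta=xe^{-i\omega t}+ye^{i\omega t}$. With $\nabla_\mu\xi=\partial_\mu\xi+V_\mu\times\xi$,
\begin{align}
\Ax_\mu&\to\Ax_\mu+\nabla_\mu\xi+\tfrac12\xi\times(\xi\times\Ax_\mu),& V_\mu&\to V_\mu+\Ax_\mu\times\xi-\tfrac12\xi\times\nabla_\mu\xi,\notag\\
n_\pm&\to n_\pm+n_\mp\times\xi+\tfrac12\xi\times(\xi\times n_\pm),& s&\to s-\theta_3\xi-\tfrac12\xi\,(\xi\cdot s),
\end{align}
and $\cos|\theta|\to(1-\xi^2/2)\cos|\theta|-\theta\cdot\xi$. The amplitude $T$ is the term of the effective nucleon Lagrangian $\delta\Lagr$ that is bilinear in $x$ and $y$.

The fluctuations have masses $M_c=(M,M,M_0)$. With $w=\dot\theta$, their squared mass matrix is corrected by
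\begin{align}
\Sigma&=w^2-\tfrac12M_0^2\theta^2-2\Dp r^2-w\otimes w\notag\\
&\quad+\Dp\big[\theta^2\,n\otimes n-\tfrac12\theta_3(n\otimes\theta+\theta\otimes n)+r\otimes r\big].
\end{align}
We work in Coulomb gauge. The background couples $A_0$ to $\xi$ through $\rho=r\cdot\dot\xi-\dot r\cdot\xi$, while transverse photons do not mix with $\xi$. Eliminating $A_0$ gives the term $-e^2\rho^2(1+4\tilde c\,N^\dagger N)/2k^2$ and the vertex $\Gamma_C$ below, where $k$ is the three-momentum of the photon. With $Q=(1+\tau_3)/2$, the nucleon vertices linear in the fluctuations are
\begin{align}
\Gamma_P&=-\frac g2\sigma\cdot\nabla\hat\xi-\frac g{4m}\{\sigma\cdot p,\tau\cdot\nabla_0\xi\},\qquad \Gamma_S=\frac12\tau\cdot(w\times\xi),\notag\\
\Gamma_2&=2\tilde c\,w\cdot\dot\xi-4c_1M_0^2\,\theta\cdot\xi+2\lambda_1r\cdot(n\times\xi)-\lambda_5\theta_3\hat\xi+\lambda_2\tau\cdot(r\times\xi),\notag\\
\Gamma_C&=-\frac{e^2}{k^2}\Big(Q-\frac g{4m}\{\sigma\cdot p,\hat r\}\Big)\rho,\qquad
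\Gamma_T=-\frac{ge}2\sigma_iA_i\Big(\hat r-\frac{\hat w+w_3}{2m}\Big).
\end{align}
The relevant insertions on the nucleon line are $-p^2/2m$, $\hat h$, and $\Gamma_I=-g\,\sigma\cdot p\,\hat w/2m$.

\section{Loop diagrams}

Let $\av f_c=\int d^{d-1}k\,f/[(2\pi)^{d-1}2E]$ with $E^2=k^2+M_c^2$, and let $\ell=L/16\pi^2$. The symbol $\doteq$ denotes equality up to terms analytic in the quark masses. Then
\begin{align}
\av{E^2}_c&\doteq\tfrac14M_c^4\ell,\qquad\av1_c\doteq M_c^2\ell,\qquad\av{E^{-2}}_c\doteq-2\ell,\notag\\
\av{E^{-1}}_c&=-\frac{M_c}{8\pi},\qquad\av{E^{-3}}_c=\frac1{16\pi M_c}.\label{ints}
\end{align}
After the energy integration, the hard integrand of each pion loop is a rational function of $E$ with poles only at $E=0,\pm M$. Its even part gives a constant and a logarithm, which is read off from the large-$E$ expansion; the poles at $k=0$ are power divergences and give no logarithm. In its odd part the poles at $k=0$ are scaleless, so only the pole at $E=0$ contributes. On dimensional grounds, the even part feeds $T^{(4)}_{1\text{--}4}$ and the odd part $T^{(4)}_{5\text{--}7}$.

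A fourth-order loop contains one vertex from $\Lagr_N^{(2)}$. Terms linear in $\theta$ require $\sigma\cdot p$ and vanish on an external nucleon, so there are no pole graphs. What remains are tadpoles and graphs with two linear vertices. The following classes drop out:
\begin{itemize}
\item The $c_4$ and magnetic terms vanish by parity and rotational invariance. The convection current does not couple a transverse photon to a nucleon at rest.
\item Momentum-independent isoscalar insertions cancel against the nucleon wave function renormalization.
\item The background $V_0$ couples to the isospin charge, which is not renormalized by mass splittings at first order~\cite{BS60}.
\item Loops with only a photon and nucleons are scaleless unless the background energy flows through them.
\item The products of $\Gamma_S$ or $\Gamma_C$ with the isoscalar part of $\Gamma_2$ are crossing-odd and have no pole at $E=0$.
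\end{itemize}
Crossing-even terms are quoted at $x=y=\theta$, with $\theta$ now a real unit vector and $w\otimes w\to\omega^2\theta\otimes\theta$. Then
\begin{equation}
T=2\,\delta\Lagr=T_1r^2+T_2\theta_3^2+T_3P_1+2T_4P_2,\qquad P_1=\tau_3\theta^2,\quad P_2=\theta_3\hat\theta .
\end{equation}

\subsection{Pion mass difference}

Without background, the tadpoles and the $1/m$ part of $\Gamma_P\Gamma_P$ contribute $\av{f+f_g}_c$ to $\delta\Lagr$ for each pion, where
\begin{equation}\label{ff}
f=\tilde cE^2-c_3k^2-2c_1M_0^2,\qquad f_g=\frac{g^2}{4m}\Big(k^2-\frac{k^4}{2E^2}\Big).
\end{equation}
By~\eqref{ints}, $\av{f+f_g}_c\doteq\ell(\kappa M_c^4-2c_1M_0^2M_c^2)$ with $\kappa=c_2/4+c_3+g^2/4m$. The insertion of $\Sigma$ acts on this as $\sum_c\Sigma^{cc}\partial/\partial M_c^2$. For an external charged pion, $\theta=e_1$, we have $\Sigma^{11}=-(M^2+3\Dp)/2$ and $\Sigma^{22}=\Sigma^{33}=M_0^2/2$. For a neutral one, $\Sigma^{11}=\Sigma^{22}=-\Sigma^{33}=M_0^2/2$.

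The graphs $\Gamma_S\Gamma_S$ and $\Gamma_S\Gamma_I\Gamma_P$, the latter in both orderings, give
\begin{align}
T_{SS}&=\frac{\omega^2}4\sum_c(\tau\times y)_c(\tau\times x)_c\av{\frac1{E-\omega}-\frac{k^2}{2m(E-\omega)^2}}_c+\text{crossed},\label{SS}\\
T_{SP}&=\frac{g^2\omega^2}{8m}\sum_cO_c\av{\frac{k^2}{E(E-\omega)}}_c+\text{crossed},\notag\\
O_c&=i\big[(\tau\times y)_c\,\hat x\,\tau_c-\tau_c\,\hat y\,(\tau\times x)_c\big]=-2(x\cdot y-x_cy_c)+i(\hat z-3z_c\tau_c).\notag
\end{align}
Only $T_{SP}$ has a crossing-odd term at fourth order. The pole at $E=0$ yields
\begin{equation}\label{SPodd}
-\frac{g^2\omega}{32\pi m}\sum_cM_c^3\,i(\hat z-3z_c\tau_c)=3u\Dp\,i(\hat z-3\tau_3z_3),
\end{equation}
which gives the $\Dp$ terms of~\eqref{odd}.

The crossing-even terms, including the tadpoles with explicit background fields, sum to
\begin{align}
T\doteq\ell\sum_c\Big\{&4\Sigma^{cc}(\kappa M_c^2-c_1M_0^2)+2M_c^2\big[c_1M_0^2-\tilde c\,\omega^2(1-\theta_c^2)\big]\notag\\
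&-\omega^2(1-\theta_c^2)\Big[\frac3{4m}(M_c^2-2\omega^2)+\frac{g^2}{2m}(3M_c^2-2\omega^2)\Big]\Big\}.
\end{align}
To this we add the logarithms in the tree term $Z(2\tilde c\,\omega^2-4c_1\bar M^2)/F^2$. The pion one-loop action $-\frac12\sum_c\Sigma^{cc}\av1_c$ and the definition of $\Fp$ in~\cite{HKM09} give
\begin{equation}\label{ZF}
Z\doteq1+\ell\sum_c(1-\theta_c^2)M_c^2,\quad\bar M^2\doteq M_0^2\big[1-\ell(M^2-\tfrac12M_0^2)\big],\quad \frac{\Fp^2}{F^2}\doteq1-2M^2\ell .
\end{equation}
We set $\omega^2=M^2$ for $T_1$ and $\omega^2=M_0^2$ for $T_2$, and in the latter case remove the overall factor $M_0^2/M^2$ already shown in~\eqref{third}. The coefficients of $M^2\ell\Dp$ are then:
\begin{center}
\begin{tabular}{cccccc}
\hline
& tree & $\Sigma$ & tadpole & $T_{SS}$ & $T_{SP}$\\
\hline
$T_1$ & $4c_1-2\tilde c$ & $12(c_1-\kappa)$ & $2\tilde c-8c_1$ & $3/4m$ & $3g^2/2m$\\
$T_2$ & $2c_1$ & $2(c_1+\kappa)$ & $-2c_1$ & $-3/m$ & $-2g^2/m$\\
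\hline
\end{tabular}
\end{center}
The two rows add up to the $\Dp$ terms of~\eqref{even}.

\subsection{Insertions of $c_5$, $f_1$, and $f_2$}

Here the pions are degenerate, so that $\Sigma=M^2(\theta^2/2-\theta\otimes\theta)$ and $\av{\xi\otimes\xi}\doteq\ell(M^2+\Sigma)$. Moreover $Z/F^2\doteq1/\Fp^2$.

An insertion of $\hat h$, combined with the nucleon wave function renormalization at the mean energy, gives
\begin{equation}
S^{cd}\big(\tau_c\hat h\tau_d-\tfrac12\{\tau_c\tau_d,\hat h\}\big)=2\,\tau\cdot Sh-2\,\hat h\,\text{Tr}\,S .
\end{equation}
For $\Gamma_P\Gamma_P$ we have $S=\frac34g^2\ell(M^2+\Sigma)$, because $\av{k^2/E^2}\doteq3M^2\ell$. For $\Gamma_S\Gamma_S$ we have $S=-\frac12M^2\ell(\theta^2-\theta\otimes\theta)$. The graph $\Gamma_S\Gamma_2$ follows from $\av{1/(E-\omega)}\doteq-2\omega\ell$ and equals
\begin{equation}
2M^2\ell\,\tau\cdot\sum_c(\theta\times e_c)\times(\lambda_2\,r\times e_c-\lambda_5\theta_3e_c).
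\end{equation}
With $\lambda=\lambda_2+\lambda_5$, the contributions to $\delta\Lagr$ in units of $M^2\ell$ are
\begin{align}
c_5\text{ tadpole}&:\ -\tfrac12\lambda_5(\hat s+\tfrac12P_1-P_2),& \Gamma_P\Gamma_P&:\ -3g^2(\hat h+\tfrac12\lambda P_2),\notag\\
f_2\text{ tadpole}&:\ -\lambda_2(\hat n_++\tfrac12P_2),& \Gamma_S\Gamma_S&:\ \lambda(P_1+P_2),\notag\\
f_1\text{ tadpole}&:\ \lambda_1(\theta_3^2-4r^2),& \Gamma_S\Gamma_2&:\ 4\lambda_5P_2+2\lambda_2(P_1-P_2).
\end{align}
The terms in $\hat s$, $\hat n_+$, and $\hat h$ convert the tree-level couplings into the physical mass differences (for $\ds$ cf.~\cite{Br16}),
\begin{equation}\label{split}
\ds\doteq2\lambda_5\big[1-(\tfrac12+3g^2)\Lambda\big],\qquad\de\doteq2\lambda_2\big[1-(1+3g^2)\Lambda\big].
\end{equation}
The remaining isovector terms give
\begin{equation}
T\doteq\Lambda\Big\{\big(\tfrac32\lambda_5+6\lambda_2\big)P_1+\big[(11-3g^2)\lambda_5-3(1+g^2)\lambda_2\big]P_2\Big\},
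\end{equation}
which are the $\ds$ and $\de$ terms of~\eqref{even}. The $f_1$ tadpole and the tree term $-2e^2f_1r^2F^2/\Fp^2$ combine to the logarithm $e^2f_1\Lambda(4r^2-2\theta_3^2)$.

\subsection{Virtual photons}

We write $x^\nu=x,y$ for $\nu=+M,-M$, as well as $r^\nu=n\times x^\nu$ and $U^\nu=\hat x^\nu+x_3^\nu$. The subscript $\gamma$ denotes the average with $E=k$. There are seven contributions:
\begin{itemize}
\item[(a)] $\Gamma_T\Gamma_T$;
\item[(b)] the insertion of $-e^2\rho^2/2k^2$ into the graphs~\eqref{ff};
\item[(c)] the tadpole of $\tilde c\rho^2$;
\item[(d)] the pion wave function renormalization;
\item[(e)] $\Gamma_C\Gamma_S$ with a kinetic insertion;
\item[(f)] $\Gamma_C\Gamma_I\Gamma_P$;
\item[(g)] the $1/m$ part of $\Gamma_C$ together with $\Gamma_P$.
\end{itemize}
For (d), the pion action $-\frac12e^2\av{(r^2E^2+\dot r^2)/k^2}$ gives $\delta Z\doteq-2e^2\ell$. The amplitudes are
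\begin{align}
T_a&=\frac{g^2e^2}2\sum_\nu\Big(\hat r^{-\nu}-\frac{i\nu U^{-\nu}}{2m}\Big)\Big(\hat r^\nu+\frac{i\nu U^\nu}{2m}\Big)\av{\frac1{k-\nu}-\frac{k^2}{2m(k-\nu)^2}}_\gamma,\notag\\
T_b&=e^2\sum_\nu r^\nu_cr^{-\nu}_d\av{\frac{2E}{k^2}\frac{\partial}{\partial E^2}\Big[\frac{(E+\nu)^2}{2E}(\delta_{cd}f+\tau_c\tau_df_g)\Big]_{k\ \rm fixed}},\notag\\
T_c&=-4\tilde c\,e^2r^2\av{\frac{E^2+M^2}{k^2}},\qquad T_d=\delta Z\,(2\tilde c-4c_1)M^2r^2,\notag\\
T_e&=-\frac{e^2}{4m}\sum_\nu\nu\av{\frac{E+\nu}{(E-\nu)^2}}\big[\tau\cdot(x^{-\nu}\times r^\nu)\,Q+Q\,\tau\cdot(x^\nu\times r^{-\nu})\big],\notag\\
T_f&=\frac{ig^2e^2}{4m}\sum_\nu\nu\av{\frac{E+\nu}{E(E-\nu)}}\big[Q\,\hat x^\nu\hat r^{-\nu}-\hat r^\nu\hat x^{-\nu}Q\big],\notag\\
T_g&=-\frac{g^2e^2}{4m}\sum_\nu\av{\frac{E+\nu}E}\hat r^\nu\hat r^{-\nu}.
\end{align}
In $T_a$ only the $1/m$ term is of fourth order. The real parts of its two integrals are $\av{1/(k-\nu)}_\gamma\doteq-2\nu\ell$ and $\av{k^2/(k-\nu)^2}_\gamma\doteq-6M^2\ell$. By~\eqref{ints}, the integrals in $T_e$ and $T_f$ are $-6\nu\ell$ and $M/8\pi-4\nu\ell$. For $\nu=M$, $i$ times the bracket in $T_f$ equals
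\begin{equation}
x_3y_3-(1+\tau_3)\,x\cdot y+\tfrac12(x_3\hat y+y_3\hat x)+i\big(z_3+\tfrac32\tau_3z_3-\tfrac12\hat z\big).
\end{equation}
With $P=P_1-P_2$ we thus obtain:
\begin{center}
\begin{tabular}{ccc}
\hline
& even part, in units of $e^2M^2\ell$ & odd part, in units of $iue^2$\\
\hline
(a) & $g^2(3r^2-2P)/m$ & $0$\\
(b) & $(4c_1-5\tilde c-3c_3+3g^2/8m)\,r^2$ & $6\tau_3z_3$\\
(c) & $12\tilde c\,r^2$ & $0$\\
(d) & $(8c_1-4\tilde c)\,r^2$ & $0$\\
(e) & $3(r^2+P)/m$ & $0$\\
(f) & $2g^2(r^2+P)/m$ & $4z_3+6\tau_3z_3-2\hat z$\\
(g) & $-g^2r^2/2m$ & $-4\tau_3z_3$\\
\hline
sum & $\big[12c_1+3c_2+(6+9g^2)/2m\big]r^2+3P/m$ & $4z_3+8\tau_3z_3-2\hat z$\\
\hline
\end{tabular}
\end{center}
These are the remaining terms of~\eqref{odd} and~\eqref{even}.

\subsection{Charge exchange at third order}

For charge exchange, $\omega=M-\Dp/4M$. The Weinberg--Tomozawa term, the static part of~\eqref{SS}, and the contact terms of~\cite{HKM09} give
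\begin{align}
T_5&=\frac{\omega}{2\Fp^2}\Big[1+\frac{2l_4^{\rm r}M^2}{\Fp^2}-\frac{\Dp(1+L)}{32\pi^2\Fp^2}\Big]+\frac{\omega^2J(\omega)}{2\Fp^4}\notag\\
&\quad+\frac{\omega^3}{\Fp^2}\Big[\frac{g^2}{8m^2}+4(d_1^{\rm r}+d_2^{\rm r}+d_3^{\rm r})\Big]+\frac{8d_5^{\rm r}M_0^2\omega}{\Fp^2}.
\end{align}
The first bracket is $\sqrt{Z_+Z_0}\,\Fp^2/F^2$ from~\eqref{ZF}, with finite parts kept. The function
\begin{equation}
J(\omega)=\frac{\omega(1-L)}{8\pi^2}+\frac{M^2-\omega^2}{4\pi^2M}+\Order(\delta^2)
\end{equation}
is the hard part of $\av{1/(E-\omega)}$. At $\Dp=0$ this expression for $T_5$ is $T^-$. Expanding in $\Dp$ and eliminating the coefficient of $\omega^3$ in favor of $T^-$ gives the first line of~\eqref{T5}. The second line consists of the photonic terms of the charge exchange amplitude in~\cite{HKM09}. They are already of order $\delta$ and hence unaffected by the change of kinematics.

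\end{document}
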